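\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Scaffolds for Tropical Grassmannians of Three-Planes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Early and Lam showed that the three-point distance sums of a CAT(0) planar graph give a tropical Pl\"ucker vector. They also showed that each integer point of the positive tropical Grassmannian of three-planes comes, modulo lineality, from exactly one cyclic-less normal graph of this kind.

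We give a short elementary proof of their theorem. It rests on two formulas, both obtained by measuring distances from a single vertex. The first expresses the distance sum through an ultrametric, and yields the Pl\"ucker relations. The second reads a cluster of Pl\"ucker coordinates from a semistandard tableau that encodes the boundary of the graph, and yields the classification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Speyer and Sturmfels \cite{SS} in 2004, points of the tropical Grassmannian of two-planes have been understood as metric trees. The points of its positive part are the planar trees \cite{SW05}. Early and Lam \cite{EL} recently found the objects that replace planar trees for three-planes. They are the \emph{CAT(0) planar graphs}: plane directed graphs tiled by oriented triangles, with at least six triangles around each interior vertex. For such a graph $Q$, with directed distance $\delta$ and marked vertices $\z=(z_1,\dots,z_n)$, put
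\[
\pi_{ijk}=-\tfrac13\min_{v}\bigl(\delta(v,z_i)+\delta(v,z_j)+\delta(v,z_k)\bigr).
\]
Our purpose is to give a simpler proof of the main theorem of \cite{EL}. In outline it reads:

\begin{theorem}[Early--Lam; see Theorem~\ref{thm:main}]
The vector $\pi$ is a tropical Pl\"ucker vector, and it is positive if the $z_i$ lie in order on the boundary. Modulo lineality, each integer point of $\Trop_{>0}\Gr(3,n)$ arises from exactly one cyclic-less normal $(Q,\z)$, and this graph embeds in the tropical linear space.
\end{theorem}

The proof in \cite{EL} begins by characterizing the minimizing vertices as focal points. It then expands $\pi$ in the planar basis through an analysis of the strands of the dual web, matches webs with noncrossing tableaux, and applies the main theorem of a companion paper \cite{EL2}. We use none of these tools. We fix a root $a$, and record the numbers $f(v)$ and $b(v)$ of edges that a path from $a$ to $v$ with fewest edges traverses forwards and backwards. The proof then has three steps.
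\begin{enumerate}
\item Up to lineality, the coordinate of $\pi$ at $(a,x,y)$ is the largest $t$ such that $x$ and $y$ are connected inside $\{b\ge t\}$ (Theorem~\ref{thm:bottleneck}). The Pl\"ucker relations and their positivity follow in a few lines.
\item The values of $(f,b)$ along the boundary identify normal graphs with rectangular semistandard tableaux. Up to lineality, each entry of the Gelfand--Tsetlin pattern of the tableau is a difference of two coordinates of $\pi$ (Proposition~\ref{prop:coords}).
\item The lineality action can move any integer array into the Gelfand--Tsetlin cone, so a normal model exists. One of least perimeter is cyclic-less, and a three-line computation shows that it is the only cyclic-less one (Section~\ref{sec:proof}).
\end{enumerate}
Beyond Euler's formula and the Jordan curve theorem, we quote only the description of $\Trop_{>0}\Gr(3,n)$ by three-term relations, which serves as our definition. Two provisos must be read into the definition of ``cyclic'' in \cite{EL}; see Remark~\ref{rem:cyclic}. We do not recover the further results of \cite{EL}, such as the planar basis expansion.

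To our knowledge, Theorem~\ref{thm:bottleneck}, Proposition~\ref{prop:coords} and the argument of step (3) are new. The other ingredients are largely known. We prove them all, and record their origins here.

\smallskip\noindent
(A) CAT(0) planar graphs are the diskoids of Fontaine--Kamnitzer--Kuperberg \cite{FKK}, dual to Kuperberg's non-elliptic webs \cite{Kup}, and $(f,b)$ is the weight-valued distance of those papers. Lemma~\ref{lem:parents} is a standard property of bridged graphs \cite{FJ} and appears in \cite[Section 8]{EL}. Distance sums were studied in buildings by Le and O'Dorney \cite{LO}, and Shen--Sun--Weng \cite{SSW} prove octahedron relations for related intersection numbers of webs. Early and Lam already obtain the Pl\"ucker relations by following geodesics until they branch, and Theorem~\ref{thm:bottleneck} is a closed form for the outcome. Its $n$ ultrametrics give a tree arrangement in the sense of \cite{HJJS}. The passage from three-term to four-term relations in Proposition~\ref{prop:embed} is a special case of a theorem of Dress and Wenzel \cite{DW}.

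\smallskip\noindent
(B) Proposition~\ref{prop:loops} is Kuperberg's bijection between webs and dominant paths \cite{Kup}. The three moves in its proof are those of the Khovanov--Kuperberg growth algorithm \cite{KK}. Its tableau form is developed in \cite{PPR,Tym}, and a bijection between normal graphs and semistandard tableaux is obtained in \cite{EL} by way of noncrossing tableaux.

\smallskip\noindent
(C) The coordinates in Section~\ref{sec:coords} form the rectangles cluster. Its relation to Gelfand--Tsetlin patterns is known from the work of Rietsch--Williams \cite{RW} and Shen--Weng \cite{ShW}, and Lemma~\ref{lem:determine} is a special case of results in \cite{DKK,SW21}. Tableaux modulo columns of consecutive integers are studied in \cite{CDFL}.

\medskip\noindent
{\bf Organization.}
Part~\ref{part:main} contains the definitions and the statement of the theorem. Part~\ref{part:geometry} develops the geometry of a rooted graph, and proves the Pl\"ucker relations and the embedding. Part~\ref{part:tableaux} encodes normal graphs by tableaux, and proves existence and uniqueness.

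\part{Main results and definitions}\label{part:main}

\section{Tropical Grassmannian and scaffolds}

All definitions in this part are those of \cite[Sections 2--4]{EL}, specialized to three-planes. Fix $n\ge3$.

\subsection{Tropical Pl\"ucker vectors}
A vector $\pi\in\R^{\binom{[n]}3}$ is a \emph{tropical Pl\"ucker vector} if, for all $s\in[n]$ and all $i<j<k<l$ in $[n]\setminus\{s\}$, the minimum of
\begin{equation}\label{eq:three}
\pi_{sij}+\pi_{skl},\qquad \pi_{sik}+\pi_{sjl},\qquad \pi_{sil}+\pi_{sjk}
\end{equation}
is attained at least twice. It is \emph{positive} if the middle sum always equals the minimum of the other two. The positive vectors are exactly the points of $\Trop_{>0}\Gr(3,n)$ \cite{ALS,SW21}.

The \emph{lineality action} of $\xi\in\R^n$ adds $\sum_{i\in I}\xi_i$ to each $\pi_I$. It preserves both conditions, and we write $\pi\equiv\pi'$ for vectors in the same orbit. The set $\Trop_{>0}X(3,n)(\Z)$ consists of the orbits of positive vectors with integer entries.

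The \emph{tropical linear space} $L(\pi)$ consists of those $x\in\R^n/\R\one$ such that, for each $4$-subset $\tau$ of $[n]$, the minimum of $\pi_{\tau\setminus i}+x_i$ over $i\in\tau$ is attained at least twice. Its points with a representative in $\Z^n$ form a graph $L_\Z(\pi)$, in which two distinct points are adjacent if they differ by a $0/1$ vector modulo $\one$.

\subsection{Scaffolds}
Let $Q$ be a finite connected directed graph. A walk may use an edge in either direction; a forward step costs $1$ and a backward step costs $2$. Let $\delta(u,v)$ be the least cost of a walk from $u$ to $v$. The \emph{Fermat--Le distance sum} is
\[
\Sigma(x,y,z)=\min_{v}\bigl(\delta(v,x)+\delta(v,y)+\delta(v,z)\bigr).
\]
A \emph{labeling} is a tuple $\z=(z_1,\dots,z_n)$ of vertices, with repetitions allowed. We write $\Sigma_{ijk}=\Sigma(z_i,z_j,z_k)$, and define $\pi=\pi(Q,\z)$ by $\pi_I=-\frac13\Sigma_I$.

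A \emph{coloring} assigns $c(v)\in\{0,1,2\}$ to each vertex so that $c(v)\equiv c(u)+1\pmod3$ for every edge $u\to v$. Given a coloring, we have $\delta(u,v)\equiv c(v)-c(u)\pmod 3$ for all $u,v$. Hence
\[
\bar\pi_I=\pi_I+\tfrac13\sum_{i\in I}c(z_i)
\qquad\text{and}\qquad
\mu(v)=\tfrac13\bigl(c(z_i)-\delta(v,z_i)\bigr)_{i\in[n]}\in\R^n/\R\one
\]
define an integer vector $\bar\pi\equiv\pi$ and points $\mu(v)$ with integer representatives.

\begin{definition}
The pair $(Q,\z)$ is a \emph{weak scaffold} if $Q$ has a coloring and $\pi(Q,\z)$ is a tropical Pl\"ucker vector. It is a \emph{scaffold} (for $\pi$, or for the orbit of $\pi$) if moreover $\mu$ embeds $Q$ in the graph $L_\Z(\bar\pi)$.
\end{definition}

\section{CAT(0) planar graphs}

\subsection{Definitions}
A \emph{CAT(0) planar graph} is a nonempty finite connected plane directed graph, without loops or multiple edges, whose bounded faces are cyclically oriented triangles and whose interior vertices have degree at least $6$. Cut vertices and cut edges are allowed. From now on ``face'' means bounded face. The edges around an interior vertex alternate in direction, so its degree is even.

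The \emph{boundary walk} $v_0,v_1,\dots,v_N=v_0$ goes once counterclockwise around $Q$. We often use the following fact.
\begin{itemize}
\item[(F)] Suppose that the boundary walk enters and leaves $v$ by two different edges, and that these are joined by a chain of faces at $v$, consecutive faces sharing an edge at $v$. Then these faces contain all edges at $v$, and $v$ is not a cut vertex.
\end{itemize}
Indeed, the chain together with one angle of the outer region goes all the way around $v$.

The pair $(Q,\z)$ is \emph{CCW-labeled} if the boundary walk can be started so that $z_i=v_{t_i}$ for some times $0=t_1\le\dots\le t_n\le t_{n+1}=N$. We fix such times and treat them as part of the data. \emph{Segment $i$} is the part of the walk from time $t_i$ to time $t_{i+1}$, and $m_i=t_{i+1}-t_i$ is its length. The indices of $z_i$ and $m_i$ are read modulo $n$. A vertex is \emph{acute} if it has degree two and lies on a face.

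\begin{definition}\label{def:normal}
A CCW-labeled CAT(0) planar graph is \emph{normal} if every step of the boundary walk is forward and every acute vertex is labeled. A normal graph is \emph{cyclic at $i$} if
\begin{itemize}
\item $z_i$ and $z_{i+1}$ are acute, and each carries only one label;
\item every intermediate vertex of segment $i$ has degree four and is not a cut vertex.
\end{itemize}
It is \emph{cyclic-less} if it is not cyclic at any $i$.
\end{definition}

In a normal graph every edge lies on a face, and the edges around every vertex alternate in direction. So a vertex with at most one outgoing edge is acute, or is the only vertex. In either case it is labeled.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 4.8]{EL}}]\label{thm:main}
Let $Q$ be a CAT(0) planar graph with a labeling $\z$.
\begin{enumerate}
\item For arbitrary $\z$, the pair $(Q,\z)$ is a weak scaffold.
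\item If $(Q,\z)$ is CCW-labeled, then $\pi(Q,\z)\in\Trop_{>0}\Gr(3,n)$.
\item If $(Q,\z)$ is normal, then it is a scaffold. Each point of $\Trop_{>0}X(3,n)(\Z)$ is the orbit of $\pi(Q,\z)$ for exactly one cyclic-less normal $(Q,\z)$, up to isomorphism.
\end{enumerate}
\end{theorem}

Parts (1), (2) and the first sentence of (3) are proved in Section~\ref{sec:plucker}. The rest is proved in Section~\ref{sec:proof}.

\begin{remark}\label{rem:cyclic}
The provisos ``only one label'' and ``not a cut vertex'' are not written in \cite[Definition 4.7]{EL}, but they are necessary. Without the first, the triangle labeled $\{1\},\{2,3,4\},\{5,6\}$ would be cyclic, although \cite{EL} lists it as the scaffold of a ray. Without the second, two triangles glued at an unlabeled vertex and labeled $\{1,2\},\{3\}$ and $\{4\},\{5,6\}$ would be cyclic. Dropping a proviso only shrinks the class of cyclic-less graphs. By uniqueness, the corresponding point would then have no cyclic-less model.
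\end{remark}

\part{Distance sums}\label{part:geometry}

\section{Discrete distance geometry}

Let $Q$ be a CAT(0) planar graph, and fix any vertex $a$, the \emph{root}. The \emph{level} $\ell(v)$ is the least number of edges in a walk from $a$ to $v$. A \emph{parent} of $v$ is a neighbor of level $\ell(v)-1$. A \emph{descent} is a walk that passes from a vertex to a parent at every step. An edge is \emph{level} if its ends have the same level.

\subsection{Parents}

\begin{lemma}\label{lem:parents}\
\begin{enumerate}
\item The ends of a level edge span a face with a common parent.
\item Two distinct parents of a vertex $v$ span a face with $v$.
\item No face has three level edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For a simple cycle $C$ and $w\in C$, let $\deg_Cw\ge2$ count the edges at $w$ that lie on or inside $C$. Euler's formula gives the Gauss--Bonnet inequality
\begin{equation}\label{eq:GB}
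\sum_{w\in C}(4-\deg_Cw)=6+\sum_{w\text{ inside }C}(\deg w-6)\ge6.
\end{equation}

Let $u,u'$ be the ends of the edge in (1), or the two parents in (2). Follow descents from $u$ and $u'$ until they first meet, at a vertex $o$. Together with the path $uu'$, respectively $uvu'$, they form a simple cycle $C$. Choose the descents so that $C$ encloses as few faces as possible.

If the two neighbors of $w$ on $C$ have levels $\ell(w)\pm1$, then they are not adjacent, so $\deg_Cw\ge3$. If such a $w$ is not $u$ or $u'$, then $\deg_Cw\ge4$. Otherwise its third neighbor would be adjacent to the other two, and so have level $\ell(w)$, and rerouting the descent through that neighbor would give a cycle enclosing fewer faces.

In case (1), only $u,u',o$ can therefore contribute positively to \eqref{eq:GB}, each at most $2$. So $\deg_Cu=2$, which proves (1). In case (2), only $u,u',v,o$ can contribute positively, and $u,u'$ contribute at most $1$ each. So $\deg_Cv=2$, which proves (2).

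Suppose that a face $uvw$ has three level edges. By (1) there are faces $uvp$ and $uwp'$, where $p,p'$ are parents of $u$. By (2), either $p=p'$ or $upp'$ is a face. These faces surround $u$, so $u$ is an interior vertex of degree at most $4$, a contradiction.
\end{proof}

We say that an edge $u\to v$ has \emph{type} $1$, $2$ or $3$ according as $\ell(v)-\ell(u)$ is $1$, $0$ or $-1$. By Lemma~\ref{lem:parents}(3), every face has one edge of each type. A parent $p$ of $v$ is an \emph{in-parent} if $p\to v$ (type $1$), and an \emph{out-parent} if $v\to p$ (type $3$). Since faces are cyclically oriented, Lemma~\ref{lem:parents} gives the following.

\begin{corollary}\label{cor:local}\
\begin{enumerate}
\item Each vertex has at most one in-parent and at most one out-parent.
\item An edge $u\to v$ of type $2$ lies on a face $uvp$, where $p$ is the in-parent of $u$ and the out-parent of $v$.
\item If $u\to v$ has type $1$ and $v$ has an out-parent $p$, then $uvp$ is a face.
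\end{enumerate}
\end{corollary}

\subsection{Weights}
The vectors $\epsilon_1=(1,0)$, $\epsilon_2=(-1,1)$, $\epsilon_3=(0,-1)$ sum to zero, and the faces generate all cycles of $Q$. So there is a unique \emph{weight} function $\lambda=(f,b)$ from the vertices to $\Z^2$ that vanishes at $a$ and increases by $\epsilon_r$ along every edge of type $r$. Put $h=f+2b$. The changes along an edge are as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
\text{type}&1&2&3\\ \hline
(f,b)&(1,0)&(-1,1)&(0,-1)\\
h=f+2b&1&1&-2\\
2f+b&2&-1&-1
\end{array}
\end{equation}
In particular, $h\bmod3$ is a coloring of $Q$.

\begin{lemma}\label{lem:weights}
We have $f,b\ge0$ and $\ell=f+b$, and $b$ never increases along a descent. If a descent leads from $v$ to $u$, then $\delta(u,v)=h(v)-h(u)$. For every vertex $v$,
\[
\delta(a,v)=h(v),\qquad \delta(v,a)=2f(v)+b(v)=2h(v)-3b(v).
\]
\end{lemma}

\begin{proof}
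A step from a parent to its child adds $(1,0)$ to $\lambda$ if it is forward, and $(0,1)$ if it is backward. This proves the first sentence. By \eqref{eq:table}, no step raises $h$ by more than its cost, and a step from a parent to its child raises $h$ by exactly its cost. Likewise, no step lowers $2f+b$ by more than its cost, and a step to a parent lowers it by exactly its cost.
\end{proof}

\section{Tropical Pl\"ucker relations}\label{sec:plucker}

\subsection{The bottleneck formula}
Let $g(x,y)$ be the largest $t$ such that some walk from $x$ to $y$ has $b\ge t$ at all its vertices. Concatenating walks gives the ultrametric inequality
\begin{equation}\label{eq:ultra}
g(x,z)\ge\min\bigl(g(x,y),g(y,z)\bigr).
\end{equation}

\begin{theorem}\label{thm:bottleneck}
For all vertices $x,y$ we have $\Sigma(a,x,y)=h(x)+h(y)-3g(x,y)$.
\end{theorem}

\begin{proof}
Write $D(v)=\delta(v,a)+\delta(v,x)+\delta(v,y)$.

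\emph{Lower bound.} A step from $u$ to $u'$ costs at least $h(u')-h(u)$. If it lowers $b$, then it is forward of type $3$ or backward of type $2$. In both cases it lowers $b$ by $1$ and costs $h(u')-h(u)+3$. Take cheapest walks from $v$ to $x$ and to $y$, and let $\beta_x,\beta_y\le b(v)$ be the minima of $b$ on them. Then
\[
\delta(v,x)\ge h(x)-h(v)+3\bigl(b(v)-\beta_x\bigr),
\]
and likewise for $y$. Adding $\delta(v,a)=2h(v)-3b(v)$, we get
\[
D(v)\ge h(x)+h(y)-3\bigl(\beta_x+\beta_y-b(v)\bigr)\ge h(x)+h(y)-3\min(\beta_x,\beta_y).
\]
The two walks join $x$ to $y$, so $\min(\beta_x,\beta_y)\le g(x,y)$.

\emph{Upper bound.} Among the walks from $x$ to $y$ on which $b\ge g(x,y)$, choose one that minimizes the sum of $3^{\ell(u)+\ell(u')}$ over its steps $uu'$. It uses no level edge $u\to u'$. Indeed, the common parent $p$ of Corollary~\ref{cor:local}(2) has $b(p)=b(u)$, and the detour through $p$ lowers the sum. Nor does it contain consecutive vertices $u,v,u'$ with $u,u'$ parents of $v$. Indeed, $u$ and $u'$ would be equal or adjacent, and we could skip $v$.

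Thus the walk descends from $x$ to some vertex $o$ and then ascends to $y$. By Lemma~\ref{lem:weights},
\[
D(o)=2h(o)-3b(o)+h(x)-h(o)+h(y)-h(o)\le h(x)+h(y)-3g(x,y).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1),(2)}
We have already found a coloring. Fix $s$ and $i<j<k<l$ as in \eqref{eq:three}, take $z_s$ as the root, and write $g_{pq}=g(z_p,z_q)$. By Theorem~\ref{thm:bottleneck}, the sums \eqref{eq:three} differ by a common constant from
\[
g_{ij}+g_{kl},\qquad g_{ik}+g_{jl},\qquad g_{il}+g_{jk}.
\]
Name the four indices $p,q,p',q'$ so that $g_{pq}$ is the largest of the six values. By \eqref{eq:ultra} we have $g_{pp'}=g_{qp'}=:\alpha$ and $g_{pq'}=g_{qq'}=:\beta$. So two of the sums equal $\alpha+\beta$, and the third is
\[
g_{pq}+g_{p'q'}\ge\max(\alpha,\beta)+\min(\alpha,\beta)=\alpha+\beta.
\]
This proves (1).

For (2), it suffices to show that $\{p,q\}$ can be chosen different from $\{i,k\}$ and $\{j,l\}$, for then the middle sum is one of the two equal minima. Suppose, say, that $g_{ik}$ is the largest value, and take a walk $W$ from $z_i$ to $z_k$ on which $b\ge g_{ik}$. Descents from $z_j$ and $z_l$ to the root together join $z_j$ to $z_l$. The four vertices occur in order on the boundary, so one of these descents, say the one from $z_j$, meets $W$. Since $b$ never increases along a descent, $b\ge g_{ik}$ holds from $z_j$ up to the meeting point. Hence $g_{ij}\ge g_{ik}$, and we may choose $\{p,q\}=\{i,j\}$. \qed

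\subsection{Embedding into the tropical linear space}

\begin{proposition}\label{prop:embed}
For every labeled CAT(0) planar graph, $\mu$ takes values in $L_\Z(\bar\pi)$. If the graph is normal, then $\mu$ is an embedding.
\end{proposition}

\begin{proof}
Take a vertex $v$ as the root, and put $G_I=\pi_I+\frac13\sum_{i\in I}h(z_i)$. For a $4$-subset $\tau$, say $\{1,2,3,4\}$, the numbers $\bar\pi_{\tau\setminus i}+\mu_i(v)$ differ from the $G_{\tau\setminus i}$ by a common constant. Suppose that one of these, say $G_{123}$, is strictly the smallest.

Give $v$ an additional label and apply Theorem~\ref{thm:main}(1) with $s=i$, where $\{i,j,k\}=\{1,2,3\}$. By Theorem~\ref{thm:bottleneck}, the minimum of
\[
g_{i4}+G_{123},\qquad g_{ij}+G_{ik4},\qquad g_{ik}+G_{ij4}
\]
is attained twice, so $g_{i4}>\min(g_{ij},g_{ik})$. Thus $g_{14},g_{24},g_{34}$ all exceed $\min(g_{12},g_{13},g_{23})$, contradicting \eqref{eq:ultra}. Hence $\mu(v)\in L_\Z(\bar\pi)$.

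Now let $(Q,\z)$ be normal, and suppose that $\mu(v)=\mu(w)$. Then $\kappa=\delta(v,z_i)-\delta(w,z_i)$ does not depend on $i$. With $v$ as the root, start at $w$ and follow outgoing edges of types $1$ and $2$ as long as possible. Each step raises $h$ by $1$, so we stop, and we do so at a vertex with at most one outgoing edge. This vertex is some $z_i$, and $\delta(v,z_i)=\delta(v,w)+\delta(w,z_i)$. So $\kappa=\delta(v,w)$. By symmetry $-\kappa=\delta(w,v)$, and therefore $v=w$.

Finally, for an edge $v\to w$, the difference $\delta(w,z_i)-\delta(v,z_i)$ lies in $[-1,2]$ and is congruent to $-1$ modulo $3$. So $\mu(v)-\mu(w)$ is a $0/1$ vector modulo $\one$.
\end{proof}

This proves the first sentence of Theorem~\ref{thm:main}(3).

\part{Semistandard tableaux}\label{part:tableaux}

\section{Boundary walks}

In this section the root is the starting vertex $v_0$ of the boundary walk, and isomorphisms respect the boundary walk. A \emph{dominant loop} is a sequence $\lambda_0,\dots,\lambda_N$ in $\Z_{\ge0}^2$ with $\lambda_0=\lambda_N=0$ and with all steps in $\{\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3\}$. The weights $\lambda(v_0),\dots,\lambda(v_N)$ form one, the \emph{loop of $Q$}.

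Regard $h$ as a linear function on $\Z^2$. A time $0<t<N$ is a \emph{peak} if $h(\lambda_{t\pm1})<h(\lambda_t)$. Each of the two vectors $\lambda_{t\pm1}-\lambda_t$ is then $-\epsilon_1$, $-\epsilon_2$ or $\epsilon_3$, and we call the unordered pair of their subscripts the \emph{type} of the peak. In a graph, these three vectors point to the in-parent, to the tail of an edge of type $2$, and to the out-parent.

\begin{lemma}\label{lem:peak}
Let $t$ be a peak of the loop of $Q$. The neighbors of $v=v_t$ form a path $P$, each edge of which spans a face with $v$, as follows.
\begin{enumerate}
\item For types $\{1,1\}$ and $\{3,3\}$, $P$ is the single vertex $v_{t-1}=v_{t+1}$.
\item For types $\{1,3\}$ and $\{2,3\}$, $P=(v_{t-1},v_{t+1})$.
\item For types $\{1,2\}$ and $\{2,2\}$, $P=(v_{t-1},q,v_{t+1})$, where $q$ is the out-parent of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary walk turns back exactly at the vertices of degree one, so (1) follows from Corollary~\ref{cor:local}(1). In the other cases, Corollary~\ref{cor:local}(2),(3) shows that $v$ has an out-parent $q$, and that each of $v_{t\pm1}$ either equals $q$ or spans a face with $v$ and $q$. In particular $v$ lies on a face, so $v_{t-1}\ne v_{t+1}$. Now apply (F).
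\end{proof}

\begin{proposition}\label{prop:loops}
Every dominant loop is the loop of exactly one CAT(0) planar graph.
\end{proposition}

\begin{proof}
We use induction on $\sum_th(\lambda_t)$. The loop with $N=0$ belongs to the one-vertex graph. If $N>0$, a time $t$ that maximizes $h(\lambda_t)$ is a peak. In the three cases of Lemma~\ref{lem:peak}, replace the terms $\lambda_{t-1},\lambda_t,\lambda_{t+1}$ respectively by
\begin{equation}\label{eq:moves}
(\lambda_{t-1}),\qquad(\lambda_{t-1},\lambda_{t+1}),\qquad(\lambda_{t-1},\lambda_t+\epsilon_3,\lambda_{t+1}).
\end{equation}
The new steps are allowed because $\epsilon_1+\epsilon_2+\epsilon_3=0$. In the third case $\lambda_t+\epsilon_3\ge0$, because both $\lambda_t$ and $\lambda_t-\epsilon_2$ are nonnegative. So we get a dominant loop with a smaller sum. Let $Q'$ be its graph, and let $P$ be the piece of the boundary walk of $Q'$ that corresponds to \eqref{eq:moves}.

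\emph{Uniqueness.} Suppose that $Q$ has the given loop. By Lemma~\ref{lem:peak}, all neighbors of $v_t$ have smaller $h$, so $v_t$ is not a parent of any vertex. Deleting it therefore changes no level and leaves a CAT(0) planar graph with the new loop, which must be $Q'$. Thus $Q$ is obtained from $Q'$ by placing a vertex $v$ of weight $\lambda_t$ in the outer region and joining it to the vertices of $P$. The weights dictate the directions of the new edges.

\emph{Existence.} Perform this construction on $Q'$. The new triangles are cyclically oriented, since $h$ increases by $1$ modulo $3$ along every edge. In the first two cases no vertex becomes interior.

In the third case write $P=(p,q,p')$. Each of $p,p'$ has weight $\lambda(q)+\epsilon_1$ or $\lambda(q)+\epsilon_2$, and at least one, say $p$, has the former. So $\ell(p)=\ell(q)+1$ and $\ell(p')\ge\ell(q)$. If $q$ is the root, it is also visited at time $0$, so $p\ne p'$ and $q$ stays on the boundary. Otherwise $q$ has a parent $q^-\ne p,p'$, and again $p\ne p'$. Should $q$ become interior, it has the four neighbors $p,v,p',q^-$. These are not all of its neighbors, since $q^-$ and $p$ are two levels apart and hence not adjacent. Its degree is even, so it is at least $6$.

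We have thus built a CAT(0) planar graph. On it, $f+b$ changes by at most $1$ along each edge, and every vertex except the root has a neighbor where $f+b$ is smaller. So $f+b$ is the level, the assigned weights are the true ones, and the loop is the given one.
\end{proof}

\section{Normal graphs and tableaux}

\subsection{The tableau of a normal graph}
Suppose that every step of the boundary walk is forward. Let $\sigma_t\in\{1,2,3\}$ be the type of the edge $v_{t-1}\to v_t$, with respect to the root $v_0$.

\begin{lemma}\label{lem:ascent}
For $0<t<N$, the vertex $v_t$ is acute if and only if $\sigma_t<\sigma_{t+1}$.
\end{lemma}

\begin{proof}
If $\sigma_t<\sigma_{t+1}$, then $v_{t-1}v_tv_{t+1}$ is a face by Corollary~\ref{cor:local}, and (F) applies. Conversely, an acute $v_t$ is visited only once, so it is not the root. It therefore has a parent, which means that $\sigma_t=1$ or $\sigma_{t+1}=3$. Also $\sigma_t\ne\sigma_{t+1}$, because the two edges lie on one face.
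\end{proof}

Hence a CCW-labeling is normal exactly when the word $\sigma_1\cdots\sigma_N$ is weakly decreasing on every segment. In that case, form an array $T$ with three weakly increasing rows by putting an entry $j$ in row $r$ for each letter $r$ in segment $j$. Let $\nu_r(j)$ be the number of entries less than $j$ in row $r$. By \eqref{eq:table} and Lemma~\ref{lem:weights},
\begin{equation}\label{eq:dist}
t_j=\sum_{r}\nu_r(j),\qquad
\delta(z_1,z_j)=t_j-3\nu_3(j),\qquad
\delta(z_j,z_1)=2t_j-3\nu_2(j)-3\nu_3(j).
\end{equation}

Conversely, any such array defines a word, by listing the letters of each segment in decreasing order. The resulting path in $\Z^2$ is closed if and only if the three rows have the same length $R=N/3$. It stays in $\Z_{\ge0}^2$ if and only if $\nu_{r+1}(j+1)\le\nu_r(j)$ for all $j$ and $r=1,2$, that is, if and only if the columns of $T$ increase strictly. By Proposition~\ref{prop:loops}, normal graphs are thus in bijection with semistandard tableaux of shape $3\times R$, $R\ge0$, with entries in $[n]$.

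Row $r$ of such a tableau has its entries between $r$ and $n-3+r$. So $T$ is determined by $R$ and by its \emph{Gelfand--Tsetlin pattern}
\[
\gamma_{r,k}=\nu_r(k+r)\qquad(1\le r\le3,\ 1\le k\le n-3).
\]
We have proved the following.

\begin{proposition}\label{prop:GT}
Normal CAT(0) planar graphs are in bijection with pairs $(\gamma,R)$, where $R\in\Z_{\ge0}$ and $\gamma$ is a $3\times(n-3)$ integer array satisfying
\begin{equation}\label{eq:GT}
0\le\gamma_{r,k}\le R,\qquad\gamma_{r,k}\le\gamma_{r,k+1},\qquad\gamma_{r+1,k}\le\gamma_{r,k}.
\end{equation}
\end{proposition}

\subsection{Cyclic graphs}

\begin{lemma}\label{lem:cyclic}
A normal graph is cyclic at $2$ if and only if $\nu_3(4)>0$, that is, if and only if $T$ has first column $(1,2,3)$.
\end{lemma}

\begin{proof}
Write segment $2$ as $u_0\to\dots\to u_m$.

Suppose that the graph is cyclic at $2$. Let $p_k$ be the third vertex of the face on the edge $u_{k-1}\to u_k$. For $0<k<m$, the middle one of the three faces at $u_k$ has an edge $p_k\to p_{k+1}$. Since $z_2$ and $z_3$ are acute, $p_1$ precedes $z_2$ and $p_m$ follows $z_3$ on the boundary walk. Segments $1$ and $3$ are nonempty, as $z_2$ and $z_3$ carry only one label each. Replacing the $m+2$ boundary steps from $p_1$ to $p_m$ by $p_1\to\dots\to p_m$ therefore shows that $\delta(z_1,z_4)\le t_4-3$. By \eqref{eq:dist}, $\nu_3(4)>0$.

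Conversely, suppose that the first column is $(1,2,3)$. Then segment $1$ is a nonempty string of $1$s, segment $2$ is a nonempty string of $2$s followed by a possibly empty string of $1$s, and segment $3$ begins with a $3$. By Lemma~\ref{lem:ascent}, $z_2$ and $z_3$ are acute. They are visited only once, so each carries only one label.

The vertex $u_m$ has an out-parent, and we work backwards from it. Let $0<k<m$, and assume that $u_{k+1}$ has an out-parent $p_{k+1}$. By Corollary~\ref{cor:local}, $u_ku_{k+1}p_{k+1}$ is a face, so its edges $u_k\to u_{k+1}$ and $p_{k+1}\to u_k$ have types $1$ and $2$ in some order. If the former has type $2$, then so does $u_{k-1}\to u_k$. In either case an edge of type $2$ enters $u_k$, so $u_k$ has an out-parent $p_k$. By Corollary~\ref{cor:local} again, $u_{k-1}u_kp_k$ and $p_{k+1}u_kp_k$ are faces. By (F), $u_k$ has degree at most four and is not a cut vertex. Its degree is even, and is not two by Lemma~\ref{lem:ascent}. So it is four.
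\end{proof}

\subsection{Pl\"ucker coordinates from the tableau}\label{sec:coords}
For any $\pi\in\R^{\binom{[n]}3}$, define a $3\times(n-3)$ array $\Gamma(\pi)$ by
\[
\Gamma_{1,k}=\pi_{k+1,k+2,k+3}-\pi_{1,k+1,k+2},\quad
\Gamma_{2,k}=\pi_{1,k+2,k+3}-\pi_{1,2,k+2},\quad
\Gamma_{3,k}=\pi_{1,2,k+3}-\pi_{123}.
\]
The lineality action of $\xi$ is visibly
\begin{equation}\label{eq:lin}
\Gamma_{r,k}\longmapsto\Gamma_{r,k}+\xi_{k+3}-\xi_r.
\end{equation}

\begin{lemma}\label{lem:determine}
If $\pi$ and $\pi'$ are positive and $\Gamma(\pi)=\Gamma(\pi')$, then $\pi\equiv\pi'$.
\end{lemma}

\begin{proof}
Adding a constant is a lineality action, so it suffices to show that $\pi_{123}$ and $\Gamma(\pi)$ determine $\pi$. They determine, in turn, all $\pi_{1,2,j}$, $\pi_{1,j,j+1}$ and $\pi_{j,j+1,j+2}$. For $2<j<k-1$, the relation
\[
\pi_{1,2,j+1}+\pi_{1,j,k}=\min(\pi_{1,2,j}+\pi_{1,j+1,k},\ \pi_{1,2,k}+\pi_{1,j,j+1})
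\]
then determines $\pi_{1jk}$ by induction on $k-j$. If $1<i<j<k$ are not consecutive, choose $l\ne j$ with $i<l<k$. The relation
\[
\pi_{j1l}+\pi_{jik}=\min(\pi_{j1i}+\pi_{jlk},\ \pi_{j1k}+\pi_{jil})
\]
determines $\pi_{ijk}$ by induction on $k-i$.
\end{proof}

\begin{proposition}\label{prop:coords}
Let $(Q,\z)$ be normal, with pattern $\gamma$, and put $\hat\pi_I=\frac13\bigl(\sum_{i\in I}t_i-\Sigma_I\bigr)$, so that $\hat\pi\equiv\pi(Q,\z)$. Then $\Gamma(\hat\pi)=\gamma$.
\end{proposition}

\begin{proof}
Start the boundary walk at time $t_j$, so that $z_j$ is the root. An edge leaving the root has type $1$, and segment $j$ is weakly decreasing, so it consists of $1$s. Thus $\lambda(z_{j+1})=(m_j,0)$, and hence $g(z_{j+1},x)=0$ for all $x$. Lemma~\ref{lem:weights} and Theorem~\ref{thm:bottleneck} give
\begin{equation}\label{eq:adjacent}
\Sigma(z_j,z_{j+1},x)=m_j+\delta(z_j,x),\qquad
\Sigma_{j,j+1,j+2}=m_{j+1}+\delta(z_{j+1},z_j)=2m_j+m_{j+1}.
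\end{equation}
Now return to the root $z_1$. Substituting \eqref{eq:dist} and $m_j=t_{j+1}-t_j$ into \eqref{eq:adjacent}, we find
\[
\hat\pi_{1,2,j}=\nu_3(j),\qquad
\hat\pi_{1,j,j+1}=\nu_2(j)+\nu_3(j),\qquad
\hat\pi_{j,j+1,j+2}=\nu_1(j)+\nu_2(j)+\nu_3(j)
\]
whenever the subscripts increase and lie in $[n]$. Since $\nu_3(3)=0$, taking differences gives $\Gamma_{r,k}(\hat\pi)=\nu_r(k+r)$.
\end{proof}

\begin{example}
Below is a normal graph from \cite[Section 4]{EL}, with the weight $(f,b)$ of each vertex written as $fb$. Its boundary word is $1\,|\,21\,|\,1\,|\,32\,|\,2\,|\,33$.
\[
\begin{tikzpicture}[scale=1.25,>=stealth,baseline=1.5cm,
  every node/.style={font=\small,inner sep=2pt}]
\node[label=right:$z_1$] (z1) at (2,1.732) {$00$};
\node[label=above:$z_2$] (z2) at (1.5,2.598) {$10$};
\node[label=left:$z_3$] (z3) at (0.5,0.866) {$11$};
\node[label=below:$z_4$] (z4) at (0,0) {$21$};
\node[label=below:$z_5$] (z5) at (2,0) {$11$};
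\node[label=below:$z_6$] (z6) at (3,0) {$02$};
\node (x) at (1,1.732) {$01$};
\node (y) at (1,0) {$20$};
\node (u) at (2.5,0.866) {$01$};
\node (v) at (1.5,0.866) {$10$};
\foreach \p/\q in {z1/z2,z2/x,x/z3,z3/z4,z4/y,y/z5,z5/z6,z6/u,u/z1,
  x/z1,z1/v,v/x,v/u,v/y,z3/v,y/z3,z5/v,u/z5} {\draw[->] (\p)--(\q);}
\end{tikzpicture}
\qquad
T=\begin{pmatrix}1&2&3\\2&4&5\\4&6&6\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&2&3\\1&1&2\\0&1&1\end{pmatrix}.
\]
Here $g(z_3,z_4)=1$, so $\Sigma_{134}=3+4-3=4$. Since $(t_1,t_3,t_4)=(0,3,4)$, we get $\hat\pi_{134}=1=\gamma_{2,1}$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}(3)}\label{sec:proof}

By Proposition~\ref{prop:embed}, it remains to prove existence and uniqueness. If $n=3$, there is only one orbit. By Lemma~\ref{lem:cyclic} a cyclic-less graph then has $R=0$, so it is the one-vertex graph. Let $n\ge4$, so that $\nu_3(4)=\gamma_{3,1}$.

\subsection{Existence}
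Let $\pi$ be a positive integer vector, and act on it by $\xi_i=Mi$ for a large integer $M$. By \eqref{eq:lin}, this adds $M(k+3-r)$ to $\Gamma_{r,k}$. The number $k+3-r$ is positive, strictly increasing in $k$ and strictly decreasing in $r$. So the new array satisfies \eqref{eq:GT} for large $R$, and is the pattern of a normal graph $(Q,\z)$. The vector $\pi(Q,\z)$ is positive by Theorem~\ref{thm:main}(2). Hence $\pi(Q,\z)\equiv\pi$ by Proposition~\ref{prop:coords} and Lemma~\ref{lem:determine}.

Among all normal graphs with $\pi(Q,\z)\equiv\pi$, choose one with least perimeter $N=3R$. Suppose that it is cyclic. After rotating the labels, it is cyclic at $2$. Then $\gamma_{3,1}\ge1$ by Lemma~\ref{lem:cyclic}, so every $\gamma_{r,k}\ge1$. Subtracting $1$ from $R$ and from every $\gamma_{r,k}$ preserves \eqref{eq:GT}, and so gives a normal graph of smaller perimeter. By \eqref{eq:lin}, this change of $\gamma$ is the action of $\xi=(1,1,1,0,\dots,0)$. By Proposition~\ref{prop:coords} and Lemma~\ref{lem:determine}, the new graph has the same orbit, a contradiction.

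\subsection{Uniqueness}
In a cyclic-less normal graph we have $\gamma_{3,1}=0$. By Proposition~\ref{prop:coords}, this says that $\Sigma_{124}-\Sigma_{123}=m_3$. Rotating the labels and recalling \eqref{eq:adjacent}, we have for all $i$ modulo $n$
\[
\Sigma_{i,i+1,i+3}-\Sigma_{i,i+1,i+2}=m_{i+2},\qquad\Sigma_{i,i+1,i+2}=2m_i+m_{i+1}.
\]
Suppose that two such graphs have the same orbit, say $\Sigma'_I-\Sigma_I=\sum_{i\in I}\xi_i$ for all $I$. The first equation gives $m'_i-m_i=\xi_{i+1}-\xi_i$ for all $i$. The second then gives
\[
\xi_i+\xi_{i+1}+\xi_{i+2}=2(\xi_{i+1}-\xi_i)+(\xi_{i+2}-\xi_{i+1}),
\]
that is, $\xi_i=0$. So the two graphs have the same $\Sigma_I$ and the same $m_i$, hence the same $R$ and $\hat\pi$, and hence the same pattern. By Proposition~\ref{prop:GT}, they are isomorphic. \qed

\begin{remark}
Early and Lam also show that in a normal graph each vertex $v$ attains the minimum in $\Sigma_I$ for some triple $I$ containing any given index. We did not need this, but it follows quickly. For labeled $v$ it is contained in \eqref{eq:adjacent}.

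Let $v$ be unlabeled, let the index be $1$, and take $z_1$ as the root. Follow outgoing edges of type $1$ from $v$ as long as possible, ending at $u$. Then $u$ has an in-parent. Otherwise $u=v$, and by Corollary~\ref{cor:local} it would have at most one outgoing edge and so be labeled. Each edge leaving $u$ shares a face with the edge from the in-parent, so there are at most two such edges, and $u$ is on the boundary. The boundary walk leaves $u$ by an edge of type $2$ or $3$, in some segment $j$. Here $j\ne1,n$, because segment $1$ consists of $1$s and $f$ vanishes on segment $n$.

The $s$ earlier edges of segment $j$ also have type $2$ or $3$. So the distances from $u$ to $z_1,z_j,z_{j+1}$ have sum at most $(\delta(z_j,z_1)-s)+2s+(m_j-s)=\Sigma_{1,j,j+1}$. Each step back from $u$ to $v$ lowers the first distance by $2$ and raises the other two by at most $1$. Thus $v$ attains the minimum in $\Sigma_{1,j,j+1}$.
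\end{remark}

\end{document}
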